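\documentclass[12pt]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}
\usepackage{amssymb}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
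\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\fp}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\eff}{{\rm eff}}
\newcommand{\gm}{{\rm gm}}
\newcommand{\Zar}{{\rm Zar}}
\newcommand{\Nis}{{\rm Nis}}
\newcommand{\red}{{\rm red}}
\newcommand{\df}{\mathrel{:=}}

\begin{document}
\title{Voevodsky motives as projective $\T$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Barbieri-Viale's universal abelian category of $\T$-motives for homology theories on pairs of schemes satisfying homotopy invariance, excision and Mayer--Vietoris. Over any separated noetherian base it is the Freyd envelope of a category of finite motivic $S^1$-spectra. With rational coefficients and Galois descent, over a perfect field $k$, it is the Freyd envelope of $\DM^\eff_\gm(k,\Q)$. Thus Voevodsky's effective geometric motives are exactly its projective objects, and every such theory extends uniquely to them. We also show that $\DM^\eff(k,\Q)$ is a Bousfield localization of the derived category of $\T$-motives.
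\end{abstract}
\maketitle

\section*{Introduction}
This paper has two aims. One is to compute Barbieri-Viale's categories of $\T$-motives once geometric axioms are imposed. The other is to recover Voevodsky's categories from them. In \cite[4.1.3, 4.4.5, 4.4.6]{BV} an abelian category $\cA[\T]$ is shown to be universal for homology theories on pairs, and functors to Nori's and Voevodsky's categories are constructed. It is suggested there that mixed motives should be a Serre quotient of $\T$-motives, that motivic complexes should be a Bousfield localization of $\T$-motivic complexes, and that homotopy invariance and $cd$-exactness should be the relevant axioms. We determine what these axioms produce, and we obtain the Bousfield localization. We obtain the Serre quotient for the heart of any $t$-structure on rational geometric motives, but we do not construct the motivic $t$-structure.

\subsubsection*{Geometric homology theories}
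A model of $\T$ consists of objects $H_n(X,Y)$ of an abelian category, for $Y$ closed in a scheme $X$, together with the long exact sequences of triples. No underlying complex or spectrum is given. Impose $\Aff^1$-invariance, excision for proper modifications, and the existence of Mayer--Vietoris sequences for $\tau=\Zar$ or $\Nis$. Our main result, Theorem~\ref{main}, identifies the resulting universal category:
$$\cA[\T_\tau]\cong\fp(\cS_\tau).$$
Here $\fp$ denotes Freyd's category of finitely presented functors, and $\cS_\tau$ is the triangulated category of finite motivic $S^1$-spectra with the same descent conditions. For $\tau=\Nis$ these are the conditions of cdh descent. Equivalently, every such model extends uniquely to a homological functor on $\cS_\tau$. This holds integrally, over any separated noetherian base.

\subsubsection*{Geometric motives}
Let $\T_h$ be obtained from $\T_\Zar$ by adding unique divisibility and descent for finite group quotients. Over a perfect field we get (Theorem~\ref{rational})
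$$\cA[\T_h]\cong\fp\bigl(\DM^\eff_\gm(k,\Q)\bigr).$$
The axioms mention neither cycles nor transfers. Nevertheless the morphisms between the universal homology objects of smooth proper varieties are Bloch's higher Chow groups (Corollary~\ref{chow}). We also get a universal property of $\DM^\eff_\gm(k,\Q)$ among triangulated categories without enhancement (Corollary~\ref{triang}), and the statement on hearts (Corollary~\ref{heart}). For $k\subseteq\C$, no smaller ring of coefficients can be used (Proposition~\ref{steenrod}).

\subsubsection*{$\T$-motivic complexes}
In Theorem~\ref{bousfield} we construct a Bousfield localization
$$D(\Ind(\cA[\T]))\to\DM^\eff(k,\Q),$$
as proposed in \cite[4.4.7]{BV}, together with two integral variants. This part is elementary once the right model is chosen. A change of model is needed, since in characteristic zero the functor of \cite[4.4.6]{BV} is not essentially surjective, even rationally (Proposition~\ref{notSV}).

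\subsubsection*{Earlier work and method}
The category $\cA[\T]$ is presented as a quotient of a free abelian category in \cite{BVP} and \cite{BVU}. Universal excisive homotopy invariant theories are constructed in \cite{BVT}. That paper computes the ordinary theory on CW-complexes and points out the lack of a concrete description in general. The passage from functors on Voevodsky's motives to theories on pairs is in \cite[\S 2.2]{BVM}; what we prove is the converse. For the single theory given by singular cohomology, Ivorra and Morel \cite{IM} obtain Nori motives from the Freyd envelope of geometric motives. Their comparison rests on Nori's basic lemma, which we do not use.

In topology, homology theories on finite complexes are homological functors on the Spanier--Whitehead category; see \cite{Fr} and \cite{He}, and \cite{CT} and \cite{Ga} for related constructions with associative algebras. The obstacle for schemes is that mapping cones do not exist. We adjoin them as presheaves on integral schemes, and show that each of these presheaves is resolved by an affine scheme of finite type (Proposition~\ref{glue}). Our resolutions are modelled on Jouanolou's device and on the classifying spaces of topological stacks in \cite{No}.

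\section*{Notation}
We fix a separated noetherian scheme $S$, and $k$ denotes a perfect field. A \emph{scheme} is a separated $S$-scheme of finite type, and $\Sch$ is their category. Products and affine spaces are taken over $S$. Base change along $Z\to X$ is denoted by a subscript $Z$.

The word \emph{affine} has its absolute meaning. As $S$ is separated, products of affine schemes are affine. Moreover an affine scheme $E$ has a closed embedding in some $\Aff^n$: over each member of a finite affine cover of $S$, its algebra of functions is generated by finitely many elements of $\mathcal O(E)$.

A homological functor on a stable $\infty$-category means one on its homotopy category. A Bousfield localization is a triangulated functor with a fully faithful right adjoint.

\section{Preliminaries on theories and envelopes}

\subsection{Models}
Let $\cC$ be an essentially small category with a subcategory $\cM$, and with an initial object $\emptyset$ such that every $\emptyset\to X$ is in $\cM$. A pair $(X,Y)$ is an arrow $Y\to X$ of $\cM$. A \emph{model} of $\T$ in an abelian category $\cA$ is a family of functors $H_n$, $n\in\Z$, from pairs to $\cA$, with exact sequences
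$$\cdots\to H_n(Y,Z)\to H_n(X,Z)\to H_n(X,Y)\xrightarrow{\partial}H_{n-1}(Y,Z)\to\cdots$$
natural in the triple $Z\to Y\to X$. We put $H_n(X)\df H_n(X,\emptyset)$. By the five lemma, a map of pairs inducing isomorphisms on two of $H_*(X)$, $H_*(Y)$, $H_*(X,Y)$ does so on the third. We use this without comment. Unless otherwise stated, $\cC=\Sch$ and $\cM$ consists of the closed immersions.

\begin{thm}[{\cite[4.1.3]{BV}, \cite[\S 2]{BVP}}]\label{univ}
There is an essentially small abelian category $\cA[\T]$ with a model $H^\T$ such that $r\mapsto rH^\T$ is an equivalence from exact functors $\cA[\T]\to\cA$ to models in $\cA$. Requiring a set of arrows of $\cA[\T]$ to be invertible defines a regular theory $\T'$ on the same signature. Its universal category $\cA[\T']$ is the Serre quotient of $\cA[\T]$ killing their kernels and cokernels.
\end{thm}

\subsection{Freyd envelopes}
For an essentially small triangulated category $\cD$, let $\fp(\cD)$ be the category of finitely presented additive presheaves of abelian groups on $\cD$. Let $y:\cD\to\fp(\cD)$ be the Yoneda embedding.

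\begin{thm}[{\cite{Fr}, \cite[Ch.~5]{Ne}}]\label{freyd}
The category $\fp(\cD)$ is abelian, and $r\mapsto ry$ is an equivalence from exact functors $\fp(\cD)\to\cA$ to homological functors $\cD\to\cA$. The projective objects are the direct summands of representable functors, and they coincide with the injective objects.
\end{thm}

A homological functor extends uniquely to the idempotent completion. It factors through a Verdier quotient $\cD/\cB$ if and only if it vanishes on $\cB$.

\subsection{Spanier--Whitehead categories}
Let $\cP$ be an essentially small pointed category of cofibrant objects. Thus $\cP$ has a zero object $*$ and subcategories of cofibrations and of weak equivalences, both containing the isomorphisms, with the following properties. Every $*\to P$ is a cofibration. Weak equivalences satisfy two out of three. Pushouts of cofibrations exist and are cofibrations, and pushouts of trivial cofibrations are trivial. Every map is a cofibration followed by a weak equivalence.

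Assume given a functorial cofibration $P\to CP$ with $CP\to *$ a weak equivalence, and put $\Sigma P\df CP/P$. Localizing $\cP$ as an $\infty$-category and then inverting the suspension gives the following.

\begin{thm}[{\cite{Br}, \cite[7.5.6, 7.5.11]{Ci}, \cite[\S C.1.1]{Lu}}]\label{SW}
There is a stable $\infty$-category $\SW(\cP)$ with a functor $j:\cP\to\SW(\cP)$ such that:
\begin{itemize}
\item[(a)] $j$ inverts weak equivalences and preserves $*$ and pushouts along cofibrations. Any functor to a stable $\infty$-category with these properties factors through an exact functor on $\SW(\cP)$.
\item[(b)] The functors $j(-)[-m]$, with the connecting isomorphisms $j\Sigma P\cong jP[1]$, identify the homotopy category of $\SW(\cP)$ with the colimit of
$\Ho(\cP)\xrightarrow{\Sigma}\Ho(\cP)\xrightarrow{\Sigma}\cdots$.
\item[(c)] Every morphism of $\SW(\cP)$ is isomorphic, as an arrow, to an even shift of the image of a cofibration.
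\end{itemize}
\end{thm}

\section{Geometric homology theories}

\subsection{Axioms}
A \emph{Nisnevich square} over $X$ is a cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{W\ar[r]\ar[d]&V\ar[d]\\U\ar[r]&X}}
\end{equation}
where $U\to X$ is an open immersion, and $V\to X$ is \'etale and an isomorphism over $(X\setminus U)_\red$. It is a \emph{Zariski square} if $V\to X$ is an open immersion too. Fix $\tau\in\{\Zar,\Nis\}$.

\begin{defn}
A model $H$ is a \emph{$\tau$-model} if it satisfies the following.
\begin{itemize}
\item[(I)] $H_*(X\times\Aff^1)\to H_*(X)$ is invertible for all $X$.
\item[(E)] If $p:X'\to X$ is proper and an isomorphism over $X\setminus Y$, where $Y\subseteq X$ is closed, then $H_*(X',p^{-1}Y)\to H_*(X,Y)$ is invertible.
\item[(MV)] There exist maps $H_n(X)\to H_{n-1}(W)$, natural in the $\tau$-square \eqref{square}, which make the Mayer--Vietoris sequence exact.
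\end{itemize}
Morphisms of $\tau$-models are morphisms of models. We call the squares occurring in (E) \emph{blow-up squares}.
\end{defn}

Axiom (I) is the $I^+$-invariance of \cite[2.5.1, 3.8.1]{BV}. Axiom (MV) is the $cd$-exactness of \cite[2.5.2]{BV}, except that the boundary maps are not part of the structure. Taking $X'=\emptyset$ in (E) gives $H_*(X_\red)\cong H_*(X)$, so we may pass freely to reduced structures. Taking for $p$ a closed immersion then gives
\begin{equation}\label{closedexc}
H_*(X_1,X_1\cap X_2)\cong H_*(X_1\cup X_2,X_2)
\end{equation}
for closed subschemes $X_1,X_2$ of any scheme.

\begin{remark}
Axiom (E) is the relative form of $cd$-exactness for blow-up squares, as in \cite[\S 1.1]{BVT}. The absolute form does not control the relative groups. Indeed, if $H$ is a $\tau$-model, the kernel--cokernel sequence makes
$$\Coker(H_nY\to H_nX)\oplus\Ker(H_{n-1}Y\to H_{n-1}X)$$
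a model with the same absolute homology. If $H_0(S)\neq0$, it violates (E) for the map from $\Aff^1$ to the nodal curve obtained by identifying $0$ and $1$.
\end{remark}

\subsection{Weak equivalences of schemes}
\begin{defn}
Let $\cW$ be the class of morphisms $f$ of schemes such that $H_*(f)$ is invertible for every $\tau$-model $H$. Let $\T_\tau$ be the regular theory obtained from $\T$ by adding (I), (E) and the invertibility of $H_*(f)$ for $f\in\cW$.
\end{defn}

Every $\tau$-model is a $\T_\tau$-model. The converse is part of Theorem~\ref{main}.

\begin{lemma}\label{local}
A morphism $f:X'\to X$ is in $\cW$ in each of the following cases:
\begin{itemize}
\item[(a)] $f_Z\in\cW$ for every integral closed subscheme $Z\subseteq X$;
\item[(b)] $f_U,f_V,f_W\in\cW$ for some $\tau$-square over $X$;
\item[(c)] $X'(Z)\to X(Z)$ is bijective for every integral scheme $Z$.
\end{itemize}
\end{lemma}
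\begin{proof}
(a) We show by noetherian induction that $f_Z\in\cW$ for every reduced closed $Z\subseteq X$. If $Z$ is neither empty nor integral, write $Z=Z_1\cup Z_2$ with $Z_i$ smaller, and apply \eqref{closedexc} to $Z$ and to its preimage.

(b) Apply the five lemma to the Mayer--Vietoris sequences of the square and of its pullback to $X'$.

(c) For $Z\subseteq X$ integral and closed, $f_Z$ has a section. This section is a closed immersion, and every integral closed subscheme of $X'_Z$ factors through it. Hence it is a nil-immersion, and (a) applies.
\end{proof}

\begin{lemma}\label{jou}
For every scheme $X$ there is a morphism $E\to X$, with $E$ affine, all of whose base changes are in $\cW$.
\end{lemma}
\begin{proof}
Choose an affine open cover $U_1,\dots,U_r$ of $X$ and closed embeddings $e_i:U_i\to\Aff^{n_i}$. The graph $\Gamma_i$ of $e_i$ is closed in $X\times\Aff^{n_i}$, since $X$ is separated. Let $\Delta\subset\Aff^r$ be given by $\sum t_i=1$, and consider the reduced closed subscheme
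$$E\df\Bigl\{(x,t,a)\in X\times\Delta\times\prod_i\Aff^{n_i}\ :\ \text{for each $i$, $t_i=0$ or $(x,a_i)\in\Gamma_i$}\Bigr\}.$$
For a nonempty set $J$ of indices, impose $t_i=0$ for $i\notin J$ and $(x,a_i)\in\Gamma_i$ for $i\in J$. This defines a closed subscheme of the ambient product which is an affine space over $\bigcap_{i\in J}U_i$. These subschemes have union $E$. So $E$ is a finite union of affine closed subschemes, and is affine by Chevalley's theorem.

Let $Z\to X$ be given. By Lemma~\ref{local}(b) and induction on the number of $U_i$ needed to cover its image, we may assume that it factors through one of them, say $U_1$. Put $v=(1,0,\dots,0)\in\Delta$ and write $a=(a_1,a')$. For $s\in\Aff^1$, the three maps sending $(z,t,a)$ to
\begin{gather*}
(z,\,t,\,(1-s)a_1+se_1(z),\,a'),\qquad (z,\,(1-s)t+sv,\,e_1(z),\,a'),\\
(z,\,v,\,e_1(z),\,(1-s)a')
\end{gather*}
preserve $(E_Z)_\red$. They form a chain of homotopies from the identity to the composite of $(E_Z)_\red\to Z_\red$ with a section. By (I), $E_Z\to Z$ is in $\cW$.
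\end{proof}

\subsection{Finite motivic spectra}\label{spectra}
Let $\SH_\tau$ be the $\infty$-category of presheaves of spectra on $\Sch$ which vanish on $\emptyset$, are $\Aff^1$-invariant, and take blow-up squares and $\tau$-squares to cartesian squares. For $\tau=\Nis$ and $S$ of finite dimension, this is the $S^1$-stable motivic homotopy category for the cdh topology \cite{Vcd}. Let $M(X)\in\SH_\tau$ be the localization of $\Sigma^\infty X_+$, and let $M(X,Y)$ be the cofibre of $M(Y)\to M(X)$. The $M(X)$ are compact generators. Let $\cS_\tau$ be the smallest stable full subcategory containing them.

Suppose that $N$ is a functor from $\Sch$ to a small stable $\infty$-category $\cD$ which kills $\emptyset$, inverts the projections $X\times\Aff^1\to X$, and takes both kinds of squares to cocartesian squares. Then $N$ extends uniquely to a colimit preserving functor $\SH_\tau\to\Ind(\cD)$, and this restricts to an exact functor $\cS_\tau\to\cD$.

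A homological functor $F$ on $\cS_\tau$ defines a $\tau$-model
\begin{equation}\label{HF}
H^F_n(X,Y)\df F(M(X,Y)[-n]).
\end{equation}
Taking $F=y$, which is conservative, we see that $M$ inverts $\cW$.

\section{Models on spaces}

\subsection{Spaces and resolutions}
Let $\Int\subset\Sch$ be the full subcategory of integral schemes. In this section a \emph{presheaf} is a presheaf of sets on $\Int$. To have an essentially small category, we bound the values by a fixed infinite cardinal which bounds all the Hom sets of $\Sch$.

A scheme $X$ defines a presheaf, still denoted $X$. This construction commutes with finite limits and identifies $X$ with $X_\red$. Since the test schemes are integral, it takes finite unions of closed subschemes to unions of subpresheaves.

Call a subpresheaf $Q\subseteq P$ \emph{closed} if, for each integral $Z$ and each $Z\to P$, the preimage of $Q$ is given by a reduced closed subscheme $Z_Q$ of $Z$. Taking the union over irreducible components, the same then holds for every scheme $Z$ and every morphism of presheaves $Z\to P$. Closed inclusions are stable under composition, pullback and finite union.

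Call $P$ \emph{separated} if its diagonal is closed. If schemes $E$ and $Z$ map to a separated presheaf $P$, then $E\times_PZ$ is given by a reduced closed subscheme of $E\times Z$. We always regard it as this scheme, so that its two projections are morphisms of schemes.

\begin{defn}
A \emph{resolution} of a separated presheaf $P$ is a morphism $E\to P$ from a scheme such that $E\times_PZ\to Z$ is in $\cW$ for every integral $Z\to P$. A \emph{space} is a separated presheaf admitting a resolution. A \emph{pair of spaces} is a space with a closed subpresheaf.
\end{defn}

By Lemma~\ref{local}(a), the condition then holds for every scheme $Z\to P$. A scheme is a space, resolved by the identity. Composing with the morphism of Lemma~\ref{jou} shows that every space has an affine resolution.

Let $E\to P$ be a resolution. Then $E_Q$ resolves any closed $Q\subseteq P$. For a morphism $P\to X$ to a scheme and a morphism of schemes $X'\to X$, the scheme $E\times_XX'$ resolves $P\times_XX'$; the relevant fibre products are compared by Lemma~\ref{local}(c). In particular $E\times\Aff^1$ resolves $P\times\Aff^1$.

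\begin{lemma}\label{extend}
Every $\T_\tau$-model $H$ extends to a model on pairs of spaces for which resolutions induce isomorphisms. The extension is unique up to unique isomorphism, is functorial in $H$, and satisfies {\rm(I)}.
\end{lemma}
\begin{proof}
Set
$$H_n(P,Q)\df\varinjlim_{Z\to P}H_n(Z,Z_Q),$$
where $Z$ runs through the schemes mapping to $P$, with morphisms of schemes over $P$. We claim that this colimit exists and equals $H_n(E,E_Q)$ for any resolution $E\to P$.

Put $Z'=E\times_PZ$. Both $Z'\to Z$ and $Z'_Q\to Z_Q$ are in $\cW$, so we have maps
$$c_Z:H_n(Z,Z_Q)\xleftarrow{\ \simeq\ }H_n(Z',Z'_Q)\to H_n(E,E_Q),$$
natural in $Z$. The diagonal $E_\red\to E\times_PE$ shows that $c_E$ is the identity. Any cocone $(d_Z)$ satisfies $d_Z=d_Ec_Z$. This proves the claim.

The colimit is functorial in $(P,Q)$ and in $H$. For a triple $R\subseteq Q\subseteq P$, the boundary maps of the triples $(Z,Z_Q,Z_R)$ induce a natural boundary map. The resulting sequence is that of $(E,E_Q,E_R)$, so it is exact. The claim also shows that we have extended $H$, that resolutions induce isomorphisms, and that (I) holds. Any other such extension receives a canonical map from the colimit, which is invertible by the claim.
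\end{proof}

A morphism of spaces is a \emph{weak equivalence} if it induces isomorphisms for the extension of every $\T_\tau$-model. A morphism of schemes is a weak equivalence if and only if it is in $\cW$.

\subsection{Gluing}
\begin{propose}\label{glue}
Let $(P,Q)$ be a pair of spaces, let $g:Q\to Q'$ be any morphism to a space, and let $P'\df P\amalg_QQ'$ be the pushout of presheaves. Then $(P',Q')$ is a pair of spaces, and
$$H_*(P,Q)\xrightarrow{\ \simeq\ }H_*(P',Q')$$
for every $\T_\tau$-model $H$.
\end{propose}
\begin{proof}
For $Z$ integral we have $P'(Z)=(P(Z)\setminus Q(Z))\amalg Q'(Z)$. So every section of $P'$ comes from $P$ or from $Q'$, and the preimage of $Q'$ in $P$ is $Q$. It follows that $Q'$ is closed in $P'$.

Two sections $z_1,z_2\in P(Z)$ agree in $P'$ on the union of two closed loci. One is the locus where they agree in $P$. The other is the locus in $z_1^{-1}Q\cap z_2^{-1}Q$ where $gz_1=gz_2$. Sections $z_1\in P(Z)$ and $z_2\in Q'(Z)$ agree on the closed locus in $z_1^{-1}Q$ where $gz_1=z_2$. As $Q'$ is separated, so is $P'$.

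We now construct a resolution. Choose affine resolutions $E\to P$ and $E'\to Q'$. The scheme $B\df E_Q\times_{Q'}E'$ is affine. A closed embedding $B\to\Aff^n$ and the two projections embed $B$ as a closed subscheme of both
$$D_1\df E\times\Aff^n\qquad\text{and}\qquad D_2\df E'\times\Aff^n.$$
Let $D=D_1\amalg_BD_2$ be the pushout of schemes, that is, the spectrum of the fibre product of the rings \cite{Fe}. It is of finite type over $S$ by the Artin--Tate lemma. It is the union of its closed subschemes $D_1$ and $D_2$, which meet in $B$, so it is also the pushout of presheaves. Hence $D_1\to E\to P$ and $D_2\to E'\to Q'$ define a morphism $D\to P'$.

Let $Z\to P'$ be given with $Z$ integral, and let a subscript $Z$ denote $-\times_{P'}Z$. Since $E'\to Q'$ is a resolution, the morphisms
$$B_Z\to(E_Q)_Z\qquad\text{and}\qquad (D_2)_Z\to Z_{Q'}$$
are in $\cW$. The first of these facts, with \eqref{closedexc} and (I), gives
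$$H_*(D_Z,(D_2)_Z)\xleftarrow{\ \simeq\ }H_*((D_1)_Z,B_Z)\xrightarrow{\ \simeq\ }H_*(E_Z,(E_Q)_Z),$$
compatibly with the projections to $(Z,Z_{Q'})$. By the second fact, to prove that $D_Z\to Z$ is in $\cW$ it is enough to show that
\begin{equation}\label{toshow}
H_*(E_Z,(E_Q)_Z)\to H_*(Z,Z_{Q'})
\end{equation}
is invertible. If $Z\to P'$ comes from $Q'$, both sides vanish. Otherwise it comes from a morphism $Z\to P$, and $Z_{Q'}=Z_Q$. Then $E_Z$ is the union of the closed subschemes $E\times_PZ$ and $(E_Q)_Z$, whose intersection is $E\times_PZ_Q$. By \eqref{closedexc}, the map \eqref{toshow} becomes
$$H_*(E\times_PZ,E\times_PZ_Q)\to H_*(Z,Z_Q).$$
This is invertible because $E\to P$ is a resolution. Thus $D\to P'$ is a resolution.

Finally, consider the commutative square of pairs
$$\xymatrix{(D_1,B)\ar[r]\ar[d]&(D,D_2)\ar[d]\\(P,Q)\ar[r]&(P',Q').}$$
The components of the vertical maps are weak equivalences, and the top map induces isomorphisms by \eqref{closedexc}. Hence so does the bottom map.
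\end{proof}

\subsection{Stabilization}
Let $\cP$ be the category of pointed spaces, the point being $*=S$. Take closed inclusions as cofibrations. Base points are closed because spaces are separated. By Proposition~\ref{glue}, pushouts of cofibrations exist, and both cofibrations and trivial cofibrations are stable under pushout.

For a pointed map $f:P\to P'$, form the reduced mapping cylinder by gluing $P\times\Aff^1$ to $P'$ along $(P\times0)\cup(*\times\Aff^1)$. The inclusion of $P'$ is a trivial cofibration, by (I) and Proposition~\ref{glue}. So the projection to $P'$ is a weak equivalence. The copy $P\times1$ is closed in the cylinder, since its preimages in $P'$ and in $P\times\Aff^1$ are
$$*\qquad\text{and}\qquad(P\times1)\cup(*\times\Aff^1)\cup(f^{-1}(*)\times0).$$
Thus $\cP$ is a pointed category of cofibrant objects. We let $CP$ be the cylinder of $P\to *$, and define
$$N:\Sch\to\SW(\cP),\qquad N(X)\df j(X_+).$$

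\begin{propose}\label{SWmodels}
Formula \eqref{HF}, with $N$ in place of $M$, gives an equivalence from homological functors $\SW(\cP)\to\cA$ to $\T_\tau$-models in $\cA$.
\end{propose}
\begin{proof}
For $F$ homological, $H^F_n(P,Q)\df F(j(P_+/Q_+)[-n])$ is a model on pairs of spaces which inverts weak equivalences. For a blow-up square, $X'_+/(p^{-1}Y)_+\to X_+/Y_+$ is a weak equivalence by Proposition~\ref{glue}. Hence the restriction of $H^F$ to schemes is a $\T_\tau$-model, and $H^F$ is its extension in the sense of Lemma~\ref{extend}.

Conversely, let $H$ be a $\T_\tau$-model, extended to spaces. The functors $P\mapsto H_m(P,*)$ factor through $\Ho(\cP)$. Proposition~\ref{glue} gives natural isomorphisms
$$H_{m+1}(\Sigma P,*)\xleftarrow{\ \simeq\ }H_{m+1}(CP,P)\xrightarrow[\simeq]{\ \partial\ }H_m(P,*).$$
By Theorem~\ref{SW}(b), these data define a functor $F_H$ with $F_H(jP[-m])=H_m(P,*)$. By Theorem~\ref{SW}(c), the image of the first two arrows of any distinguished triangle is isomorphic to
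$$H_m(Q,*)\to H_m(P,*)\to H_m(P/Q,*)$$
for some cofibration $Q\subseteq P$. This is exact by Proposition~\ref{glue}. Applied to split triangles, this also shows that $F_H$ is additive. So $F_H$ is homological.

By construction $F_{H^F}\cong F$. For $F=F_H$, Proposition~\ref{glue} gives natural isomorphisms $H_n(P,Q)\cong H^F_n(P,Q)$, and it remains to compare the two boundary maps. Both are natural for morphisms of triples. After adding a disjoint base point, it therefore suffices to treat triples $(P,Q,*)$. The two maps agree on $(CQ,Q,*)$ by the definition of $F_H$. If $\tilde P$ is the reduced cylinder of $Q\to P$, we have morphisms
$$(P,Q,*)\longleftarrow(\tilde P,Q,*)\longrightarrow(CQ,Q,*).$$
Both are the identity on $Q$, and the first is a weak equivalence. So the boundary maps agree on $(P,Q,*)$. All these constructions and isomorphisms are natural in $F$ and $H$.
\end{proof}

The next lemma applies to all Nisnevich squares, also when $\tau=\Zar$.

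\begin{lemma}\label{cylinder}
For a Nisnevich square \eqref{square} there is a morphism of schemes $f:E\to X$ such that:
\begin{itemize}
\item[(a)] $N(f)$ is equivalent to $N(U)\amalg_{N(W)}N(V)\to N(X)$;
\item[(b)] $f_Z\in\cW$ whenever $Z\to X$ factors through $U$ or through $V$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P$ be the space obtained by gluing $W\times\Aff^1$ to $U$ at $0$ and to $V$ at $1$. It maps to $X$, and $j(P_+)$ is the pushout in (a). Choose a resolution $E\to P$. Replacing $E$ by the graph $E\times_XX$, we may assume that the composite $f:E\to X$ is a morphism of schemes. This gives (a).

For (b), note that $E_Z$ resolves $P_Z$, which is the double mapping cylinder of $U_Z\leftarrow W_Z\to V_Z$. If $Z\to X$ factors through $U$, then $U_Z=Z$ and $W_Z=V_Z$. So $P_Z$ is obtained from $Z$ by attaching $V_Z\times\Aff^1$ along one end.

If it factors through $V$, the resulting section of the separated \'etale map $V_Z\to Z$ gives $V_Z=Z\amalg V'$. The scheme $V'$ lies over $U_Z$, so $W_Z=U_Z\amalg V'$. Then $P_Z$ is obtained from $Z$ by attaching $U_Z\times\Aff^1$ along the end $1$, and then $V'\times\Aff^1$ along the end $0$. In both cases $P_Z\to Z$ has a section which is a trivial cofibration.
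\end{proof}

\begin{propose}\label{compare}
There is an equivalence $\cS_\tau\simeq\SW(\cP)$ taking $M$ to $N$.
\end{propose}
\begin{proof}
The functor $N$ kills $\emptyset$ and is $\Aff^1$-invariant. It takes blow-up squares to cocartesian squares, since the induced map of cofibres is invertible, as seen in the proof of Proposition~\ref{SWmodels}. For a $\tau$-square, the morphism $f$ of Lemma~\ref{cylinder} is in $\cW$ by Lemma~\ref{local}(b), so this square becomes cocartesian too. By \S\ref{spectra} we get an exact functor $\Psi:\cS_\tau\to\SW(\cP)$ with $\Psi M\simeq N$.

In the other direction, let $\hat M$ be the colimit preserving extension of $M|_{\Int}$ to presheaves of $\infty$-groupoids on $\Int$, with values in $\SH_\tau$. It preserves pushouts of presheaves of sets along monomorphisms, as these are homotopy pushouts. The natural map $\hat M(X)\to M(X)$ is an equivalence for $X$ integral or empty. Both sides invert $X_\red\to X$ and take unions of two closed subschemes to pushouts. By noetherian induction, the map is an equivalence for every scheme $X$.

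A resolution $E\to P$ is the homotopy colimit of the maps $E\times_PZ\to Z$, for $Z\to P$ with $Z$ integral, because colimits of presheaves are stable under pullback. These maps are in $\cW$, so $M$ inverts them. Hence $\hat M$ inverts resolutions, and in particular sends spaces into $\cS_\tau$. It follows that $y\hat M$ defines the extension to spaces of the $\tau$-model $H^y$. Therefore $\hat M$ inverts all weak equivalences.

By Theorem~\ref{SW}(a), the functor sending $P$ to the cofibre of $\hat M(*)\to\hat M(P)$ induces an exact functor $\Phi:\SW(\cP)\to\cS_\tau$ with $\Phi N\simeq M$. The universal property of $\SH_\tau$ gives $\Phi\Psi\simeq\mathrm{id}$. Since $\Psi\Phi N\simeq N$, the homological functors $y\Psi\Phi$ and $y$ on $\SW(\cP)$ have isomorphic models. They are isomorphic by Proposition~\ref{SWmodels}, so $\Psi\Phi\cong\mathrm{id}$ on the homotopy category.
\end{proof}

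\section{Theoretical motives and Voevodsky motives}

\subsection{Constructible $\T_\tau$-motives}
\begin{thm}\label{main}
Let $S$ be a separated noetherian scheme and $\tau\in\{\Zar,\Nis\}$.
\begin{itemize}
\item[(a)] For every abelian category $\cA$, the functor $F\mapsto H^F$ is an equivalence from homological functors $\cS_\tau\to\cA$ to $\tau$-models in $\cA$. The $\tau$-models are exactly the $\T_\tau$-models.
\item[(b)] There is an equivalence
$$\cA[\T_\tau]\cong\fp(\cS_\tau)$$
sending the universal object $H_n(X,Y)$ to $y(M(X,Y)[-n])$.
\item[(c)] Every distinguished triangle of $\cS_\tau$ is isomorphic to an even shift of the triangle of a triple of affine schemes.
\end{itemize}
\end{thm}
\begin{proof}
By Propositions~\ref{SWmodels} and \ref{compare}, $F\mapsto H^F$ is an equivalence onto $\T_\tau$-models. Each $H^F$ is a $\tau$-model, which gives (a). Then (b) follows by comparing the universal properties in Theorems~\ref{univ} and \ref{freyd}. By Theorem~\ref{SW}(c), every distinguished triangle is isomorphic to an even shift of the triangle of a triple $(P,Q,*)$ of spaces. For an affine resolution $E\to P$, this is the triangle of the triple $(E,E_Q,E_*)$. This proves (c).
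\end{proof}

\subsection{Geometric motives}
Assume now that $S$ is quasi-excellent of finite dimension. Let $\DM^\eff_h(S,\Lambda)$ be the $\Aff^1$-localization of the derived category of h-sheaves of $\Lambda$-modules on $\Sch$.

\begin{defn}
An \emph{h-model} is a $\Zar$-model $H$ on which every positive integer acts invertibly, and which satisfies the following.
\begin{itemize}
\item[(G)] Let $p:X'\to X$ be finite, let a finite group $G$ act on $X'$ over $X$, and let $Y\subseteq X$ be closed with preimage $Y'$. If each geometric fibre of $p$ over $X\setminus Y$ is a single orbit, then $H_*(X',Y')_G\to H_*(X,Y)$ is invertible.
\end{itemize}
By Theorems~\ref{univ} and \ref{main}, these are the models of a regular theory $\T_h$.
\end{defn}

We shall use two known results.
\begin{itemize}
\item[(D1)] Let $K$ be a complex of presheaves of $\Q$-vector spaces on $\Sch$ which is acyclic on $\emptyset$ and takes Nisnevich and blow-up squares to homotopy cartesian squares. Write $K(X,Y)$ for the fibre of $K(X)\to K(Y)$. If $K(X,Y)\to K(X',Y')^G$ is a quasi-isomorphism for all data as in (G), then $K$ satisfies h-descent. Indeed, the pseudo-Galois qfh-distinguished squares, which are among these data, already suffice. See \cite[\S 3.3]{CD} and \cite[6.22]{Pa}.
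\item[(D2)] We have $\DM^\eff_h(k,\Q)\cong\DM^\eff(k,\Q)$, compatibly with the motives of schemes, and the compact objects form $\DM^\eff_\gm(k,\Q)$. See \cite[4.1.12]{Vo} under resolution of singularities and \cite{Sc} in general. The unbounded statement follows from the one on compact objects.
\end{itemize}

\begin{lemma}\label{hNis}
If $H=H^F$ is an h-model, then $F:\cS_\Zar\to\cA$ vanishes on all shifts of the total cofibre of any Nisnevich square.
\end{lemma}
\begin{proof}
Take $\tau=\Zar$ and $f:E\to X$ as in Lemma~\ref{cylinder}. We must show that $H_*(f)$ is invertible. We prove this for $f_Z$, with $Z\subseteq X$ closed, by noetherian induction. As in Lemma~\ref{local}(a), we may assume $Z$ integral.

Choose a finite normal extension of the function field of $Z$ which splits the generic fibre of $V_Z\to Z$. Let $G$ be its automorphism group, and let $Z'$ be the normalization of $Z$ in it, which is finite over $Z$. Each connected component of $V_{Z'}$ is separated, \'etale and birational over $Z'$, hence is open in $Z'$. So $Z'$ has an open cover whose members factor through $U$ or $V$. By Lemmas~\ref{cylinder}(b) and \ref{local}(b), all base changes of $f_{Z'}$ are in $\cW$.

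Let $Y\subsetneq Z$ be the non-normal locus and $Y'\subset Z'$ its preimage. Over $Z\setminus Y$ the group $G$ is transitive on geometric fibres. Applying (G) to $Z'\to Z$ and to its pullback to $E_Z$, we get
$$H_*(E_Z,E_Y)\cong H_*(E_{Z'},E_{Y'})_G\cong H_*(Z',Y')_G\cong H_*(Z,Y).$$
As $H_*(f_Y)$ is invertible by induction, so is $H_*(f_Z)$.
\end{proof}

\begin{thm}\label{rational}
The h-models in an abelian category $\cA$ are equivalent to the homological functors from the compact objects of $\DM^\eff_h(S,\Q)$ to $\cA$. In particular, over a perfect field $k$ there is an equivalence
$$\cA[\T_h]\cong\fp\bigl(\DM^\eff_\gm(k,\Q)\bigr)$$
sending $H_n(X,Y)$ to $y(M(X,Y)[-n])$.
\end{thm}
\begin{proof}
Let $\cS_\Q$ be the idempotent completion of $\cS_\Zar\otimes\Q$. It is the category of compact objects in the rationalization of $\SH_\Zar$. By Theorem~\ref{main}, homological functors on $\cS_\Q$ correspond to uniquely divisible $\Zar$-models.

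Let $\cB\subseteq\cS_\Q$ be the thick subcategory generated by the total cofibres of Nisnevich squares and by the cofibres of the maps $M(X',Y')_G\to M(X,Y)$ from (G). Coinvariants are direct summands here, so additive functors preserve them. By Lemma~\ref{hNis}, h-models correspond to homological functors vanishing on $\cB$. These are the homological functors on the idempotent completion of $\cS_\Q/\cB$. By the Neeman--Thomason theorem \cite[Ch.~4]{Ne}, the latter is the category of compact objects of the right orthogonal $\cB^\perp\subseteq\Ind(\cS_\Q)$.

View rational spectra as complexes of $\Q$-vector spaces. Then $\cB^\perp$ consists of the $\Aff^1$-invariant $K$ satisfying the hypotheses of (D1), so its objects satisfy h-descent. Conversely, h-descent implies cdh descent, and it also implies the condition attached to (G), as we now check. The finite surjective morphisms
$$X'\amalg Y\to X\qquad\text{and}\qquad(G\times X')\amalg(Y'\times_YY')\to X'\times_XX'$$
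are h-covers. Hence, for any h-sheaf, a $G$-invariant section on $X'$ vanishing on $Y'$ descends uniquely to a section on $X$ vanishing on $Y$. This says that $(\Q_h(X')/\Q_h(Y'))_G\cong\Q_h(X)/\Q_h(Y)$, and mapping into $K$ gives the required condition. Thus $\cB^\perp=\DM^\eff_h(S,\Q)$. The last assertion follows from (D2) and Theorem~\ref{freyd}.
\end{proof}

\begin{cor}\label{chow}
Over $k$, the projective objects of $\cA[\T_h]$ form a category equivalent to $\DM^\eff_\gm(k,\Q)$. If $X$ is smooth, and $X'$ is smooth and proper of pure dimension $d$, then
$$\Hom_{\cA[\T_h]}(H_i(X),H_j(X'))\cong{\rm CH}^d(X\times X',j-i)_\Q.$$
In particular, Chow correspondences act on every h-model.
\end{cor}
\begin{proof}
The first assertion follows from Theorem~\ref{freyd}, since $\DM^\eff_\gm(k,\Q)$ is idempotent complete. The group of morphisms is $\Hom(M(X),M(X')[i-j])$. By duality this is $H^{2d+i-j}(X\times X',\Q(d))$, which is the stated higher Chow group \cite[Lectures 16 and 19]{MVW}.
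\end{proof}

Let $\cD$ be an essentially small triangulated category. A \emph{triangulated theory} in $\cD$ is a functor $L$ from pairs to $\cD$ with distinguished triangles
$$L(Y,Z)\to L(X,Z)\to L(X,Y)\to L(Y,Z)[1],$$
natural in the triple. It has an associated model $y(L(X,Y)[-n])$ in $\fp(\cD)$.

\begin{cor}\label{triang}
If the model of $L$ is a $\tau$-model, then $L$ is induced by a triangulated functor $\cS_\tau\to\cD$. If it is an h-model over $k$ and $\cD$ is idempotent complete, then $L$ is induced by a triangulated functor $\DM^\eff_\gm(k,\Q)\to\cD$. In both cases the functor is unique up to isomorphism.
\end{cor}
\begin{proof}
By Theorem~\ref{main}(c), the homological functor attached to the model has representable values. So it is $yR$ for an additive functor $R:\cS_\tau\to\cD$, and $R(M(X,Y)[-n])\cong L(X,Y)[-n]$ compatibly with boundary maps. The homological functors $yR(-[1])$ and $y(R(-)[1])$ then have the same model. Theorem~\ref{main}(a) gives an isomorphism $R(-[1])\cong R(-)[1]$ inducing the identity of this model. With this isomorphism, $R$ takes even shifts of the triangles of triples to distinguished triangles. So $R$ is triangulated by (c), and it is unique by (a).

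For an h-model, $R$ extends to $\cS_\Q$ and kills $\cB$, since $yR$ does. It therefore induces a functor on the idempotent completion of $\cS_\Q/\cB$.
\end{proof}

\subsection{Serre quotients}
Let $S=\Spec k$. For any h-model $H$, Theorem~\ref{rational} exhibits the universal category $\cA[\T_H]$ generated by $H$ as a Serre quotient of $\fp(\DM^\eff_\gm(k,\Q))$. This is the analogue, for all such theories and in all characteristics, of the description of Nori motives in \cite{IM}. In the other direction we have the following.

\begin{cor}\label{heart}
The heart $\cH$ of any $t$-structure on $\DM^\eff_\gm(k,\Q)$ is a Serre quotient of $\cA[\T]$, with $H_n^\T(X,Y)$ mapping to the $n$-th homology object of $M(X,Y)$.
\end{cor}
\begin{proof}
By Theorem~\ref{rational}, it suffices to see that a heart is a Serre quotient of the Freyd envelope. This is known \cite{SS}, and we recall the argument. The homology functor $h_0$ induces an exact functor $r$ from the envelope to $\cH$. Write $r=\bar r\pi$, with $\pi$ the quotient by $\Ker r$, and put $s=\pi y|_\cH$. Then $\bar rs\cong\mathrm{id}$. As $\bar r$ is exact and faithful, $s$ is exact, and the maps $\pi yA\leftarrow\pi y(\tau_{\geq0}A)\to\pi y(h_0A)$ are invertible for every motive $A$. So $sr\cong\pi$ by Theorem~\ref{freyd}, and $\bar r$ is an equivalence.
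\end{proof}

No choice of axioms on the signature of $\T$ gives Theorem~\ref{rational} with smaller coefficients.

\begin{propose}\label{steenrod}
Let $k\subseteq\C$ and let $\Lambda\subsetneq\Q$ be a subring. The exact functor $\cA[\T]\to\fp(\DM^\eff_\gm(k,\Lambda))$ given by the model $y(M(X,Y)[-n])$ is not a Serre quotient.
\end{propose}
\begin{proof}
Otherwise, restriction from homological functors to models would be fully faithful. Let $\ell$ be a prime not invertible in $\Lambda$, and let $\beta$ be the Betti realization modulo $\ell$. The dual of the Steenrod operation $P^1$ (of ${\rm Sq}^2$ if $\ell=2$) commutes with boundary maps, so it is a morphism of models. It would thus come from a natural transformation $H_0\beta\to H_{2-2\ell}\beta$. For degree reasons, such a transformation vanishes on every $\Lambda[i]$.

Triangulate the topological space $\C{\rm P}^\ell$, and let $X$ be the corresponding union of faces of an algebraic simplex. By homotopy invariance and descent for closed covers, $M(X)$ is the simplicial chain complex of the triangulation. So $M(X)\cong\bigoplus_{i=0}^\ell\Lambda[2i]$, and the operation would vanish on $X$. But $X(\C)$ is homotopy equivalent to $\C{\rm P}^\ell$, where the operation sends the generator of $H^2$ to its nonzero $\ell$-th power.
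\end{proof}

\subsection{$\T$-motivic complexes}
Let $(\cC,\cM)$ be any base category as in \S 1.1. Let $u:\cC\to\cR$ be a functor to a preadditive category which is bijective on objects, and whose image generates each Hom group. Assume that $u(\emptyset)=0$ and that $u$ takes $\cM$ to monomorphisms. In the category $\Mod(\cR)$ of additive presheaves we then have a model
$$H^\cR_0(X,Y)\df\cR(-,X)/\cR(-,Y),\qquad H_n^\cR\df0\quad(n\neq0).$$
It induces an exact colimit preserving functor $r:\Ind(\cA[\T])\to\Mod(\cR)$. The following is a variant of Auslander's formula.

\begin{lemma}\label{auslander}
The functor $r$ is a Serre quotient with a section, and it induces a Bousfield localization $D(\Ind(\cA[\T]))\to D(\Mod(\cR))$.
\end{lemma}
\begin{proof}
Write $r=\bar r\pi$, where $\pi$ is the quotient by the localizing subcategory $\Ker r$. The functor $\bar r$ is exact and faithful, and it preserves colimits. By faithfulness, $\pi H_n^\T=0$ for $n\neq0$, and $X\mapsto\pi H^\T_0(X)$ respects all linear relations between morphisms which hold in $\cR$. It therefore defines an additive functor on $\cR$. Let $s$ be its colimit preserving extension to $\Mod(\cR)$.

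We have $\bar rs\cong\mathrm{id}$, since this holds on representables, and so $s$ is exact. The models $sH^\cR$ and $\pi H^\T$ are isomorphic: both are concentrated in degree zero, where they are the cokernel of $\pi H_0^\T(Y)\to\pi H_0^\T(X)$. By Theorem~\ref{univ}, $sr\cong\pi$ on $\cA[\T]$, hence on $\Ind(\cA[\T])$. Thus $\bar r$ is an equivalence.

The right adjoint $r_*$ of $r$ is therefore fully faithful. For a K-injective complex $I$, the counit of the derived adjunction is the isomorphism $rr_*I\to I$. This gives the second assertion.
\end{proof}

Let $\T^{\rm tr}$ denote the theory $\T$ on the category $\Cor_k$ of smooth schemes and finite correspondences, with $\cM$ given by the closed immersions.

\begin{thm}\label{bousfield}
There are Bousfield localizations
\begin{align*}
D(\Ind(\cA[\T]))&\to\DM^\eff_h(S,\Z),\\
D(\Ind(\cA[\T]))&\to\DM^\eff(k,\Q)\qquad(S=\Spec k),\\
D(\Ind(\cA[\T^{\rm tr}]))&\to\DM^\eff(k,\Z).
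\end{align*}
Each sends the universal object $H_0(X,Y)$ to the motive $M(X,Y)$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{auslander} to the free preadditive category on $\Sch$ modulo the morphisms factoring through $\emptyset$. Then $\Mod(\cR)$ consists of the abelian presheaves on $\Sch$ vanishing on $\emptyset$. On derived categories, h-sheafification, $\Aff^1$-localization and rationalization are Bousfield localizations. Composing them, and using (D2), gives the first two functors. For the third, take $\cC=\cR=\Cor_k$ and compose with Nisnevich sheafification and $\Aff^1$-localization.
\end{proof}

These functors are accessible localizations of presentable $\infty$-categories. They therefore come from left Bousfield localizations of the injective model structure on chain complexes. The second one factors through rationalization, which gives the form proposed in \cite[4.4.7]{BV}. We do not claim that it sends the niveau complex $C(X)$ of \cite[4.4.5]{BV} to $M(X)$, or that it induces a motivic $t$-structure.

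The functor of \cite[4.4.6]{BV} is defined instead by the Suslin--Voevodsky homology presheaves, and it cannot be used in Theorem~\ref{bousfield}.

\begin{propose}\label{notSV}
The motive $\Z(2)$ is not a direct summand of an object in the image of that functor. In characteristic zero the same holds for $\Q(2)$ after rationalization.
\end{propose}
\begin{proof}
Homotopy invariant presheaves with transfers form a localizing Serre subcategory, which contains the Suslin--Voevodsky homology of all pairs. So every object in the image is represented by a complex $K$ whose terms are homotopy invariant Nisnevich sheaves with transfers \cite[13.8, 14.8]{MVW}.

For such a sheaf $\cF$ and $X$ smooth, we have $H^i(X\times\Gm,\cF)=H^i(X,\cF)\oplus H^i(X,\cF_{-1})$ \cite[Lectures 23--24]{MVW}. Hence $H^i(\Gm^2,\cF)=0$ for $i>0$. Since $\Z(2)[2]$ is a summand of $M(\Gm^2)$, a map of motivic complexes which is surjective on the zeroth homology sheaves is surjective on $\Hom(\Z(2)[2],-)$.

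Suppose that $\Z(2)[2]$ is a summand of $K$, and let $\cF$ be the sheaf of $0$-cycles of $K$. Then $\cF\to K\to\Z(2)[2]$ is surjective on zeroth homology, so it splits. Hence $\Z(2)[2]$ has homology in degree zero only. But the value of its first homology sheaf on a finite extension $k'$ of $k$ is $H^1(k',\Z(2))=K_3(k')^{\rm ind}$. This group has nonzero torsion. In characteristic zero it has positive rank for $k'=k(\sqrt{-1})$, by Borel's theorem; see \cite[Ch.~VI]{We}. This is a contradiction in both cases.
\end{proof}

\end{document}
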